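\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[top=35mm, bottom=25mm, left=32mm, right=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sus}{\subseteq}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[Cutting and gluing trees]
{Tree ideals and their regular quotients: cutting and gluing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad and Orlich classified the regular linear spaces of a tree ideal
by partitions of the vertices of the tree. We give a short proof, based on
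the fact that a tree has only trivial coverings.

The same argument classifies the squarefree quotients, which are
Stanley--Reisner rings of stacked simplicial complexes.
\end{abstract}

\maketitle

\section{Introduction}

Triangulated polygons, and more generally stacked simplicial complexes, grow
from a single simplex by attaching one new simplex at a time along a face of
codimension one. Fl{\o}ystad and Orlich \cite{FO} found that their
Stanley--Reisner rings all arise from one family of rings, indexed by trees,
by setting variables equal. Their main theorem says that the ways of doing
so with a regular sequence correspond to set partitions. Here we prove this
theorem by cutting and gluing copies of the tree.

\begin{example}\label{ex:hept}
Let $T$ be the tree with edges $12$, $23$, $24$, $45$, the running example
of \cite{FO}. Partition its vertices as
\[ \{1,5\} \sqcup \{2\} \sqcup \{3\} \sqcup \{4\}. \]
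For each part take a copy of $T$ and delete that part from it, as in
Figure~\ref{fig:cut}. The four copies fall into $1+3+1+2=7$ pieces.

The ring attached to $T$ has eight variables, one for each way of leaving a
vertex along an edge. Each of these directions leads from a deleted vertex
into a piece. Only the directions out of $1$ and out of $5$ lead into the
same piece. Setting these two variables equal gives the Stanley--Reisner
ring of a triangulated heptagon, whose vertices are the seven pieces.
\end{example}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.72]
\foreach \s/\cut in {0/{1,5},4.6/{2},9.2/{3},13.8/{4}} {
  \begin{scope}[shift={(\s,0)}]
  \coordinate (n1) at (0,.8);  \coordinate (n2) at (.8,0);
  \coordinate (n3) at (0,-.8); \coordinate (n4) at (1.9,0);
  \coordinate (n5) at (3,0);
  \draw[thick] (n1)--(n2)--(n3) (n2)--(n4)--(n5);
  \foreach \n in {1,2,4,5}
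    \node[above=2pt,font=\footnotesize] at (n\n) {$\n$};
  \node[below=2pt,font=\footnotesize] at (n3) {$3$};
  \foreach \n in {1,...,5} \fill (n\n) circle (.08);
  \foreach \n in \cut \draw[thick,red,fill=white] (n\n) circle (.16);
  \end{scope}}
\end{tikzpicture}
\caption{}
\label{fig:cut}
\end{center}
\end{figure}

Throughout, $k$ is a field and $T$ is a finite tree with vertex set $V$ and
edge set $E \neq \emptyset$. Let $S$ be the polynomial ring over $k$ in the
variables $x_{e,v}$, where $e \in E$ and $v \in e$. For distinct vertices
$v,w$, let $e=\{v,v'\}$ be the first edge and $f=\{w',w\}$ the last edge of
the path from $v$ to $w$. Put
\[ m_{v,w} = x_{e,v}\,x_{f,w}, \qquad h_{v,w} = x_{e,v'} - x_{f,w'}. \]
The {\em tree ideal} $I(T)$ is generated by all the $m_{v,w}$. A
{\em regular linear space} is a space of linear forms with a basis of
variable differences that is a regular sequence on $S/I(T)$.

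Call two distinct elements of $U \sus V$ {\em consecutive} in $U$ if the
path between them contains no other element of $U$. Let $L(U)$ be the span
of the $h_{v,w}$ with $v,w$ consecutive in $U$. The theorem in question is
\cite[Theorem 5.16]{FO}.

\medskip
\noindent {\bf Theorem \ref{thm:main}.}
{\em Sending a partition $Q : U_0 \sqcup \cdots \sqcup U_r$ of\/ $V$ to
\[ L(Q) = L(U_0) \oplus \cdots \oplus L(U_r) \]
is a bijection from the partitions of\/ $V$ to the regular linear spaces for
$S/I(T)$.}
\medskip

The proof has two steps. We view each variable as a branch of $T$, and one
colon ideal shows that a set of identifications is regular iff any two
identified branches together cover $T$. We then intersect the branches in
each class and glue the resulting pieces. This produces a covering of $T$,
which must be a disjoint union of copies of $T$. These copies are the parts
of $Q$.

The second step works for any finite set of points on the tree. Using the
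midpoints of the edges, we also obtain Theorems 6.2, 6.3 and 8.7 of
\cite{FO}.

\medskip
\noindent {\bf Theorems \ref{thm:ind} and \ref{thm:edge}.}
{\em The quotient by $L(Q)$ is squarefree iff the parts of $Q$ are
independent sets of vertices. The regular linear spaces with squarefree
quotient are also in bijection with the partitions $P$ of $E$, and the
simplicial complex of $P$ has dimension $|P|-1$.}

\medskip
\noindent {\bf Theorem \ref{thm:ball}.}
{\em For $|E| \geq 2$, this complex is a triangulated ball iff the parts of
$P$ are independent sets of edges.}
\medskip

The proof of Theorem \ref{thm:main} in \cite[Section 5]{FO}, the only one we
know of, goes through auxiliary trees ``flowing with $T$''. It needs their
construction, a criterion for recognizing them, an exchange argument to
compare them, and an induction to exclude cycles. The covering argument
replaces all of this. We also need neither the description of the facets of
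$I(T)$ nor its Cohen--Macaulay property as input.

Several ingredients have precedents. The ideals $I(T)$ and their facets are
due to Almousa, Fl{\o}ystad and Lohne \cite{AFL}. Our regularity criterion is
what \cite[Corollary 2.6]{FO} gives for these facets, and we prove it
directly with the filtration of a shelling, in the manner of Dress
\cite{Dr}. The splicing of paths in \cite[Lemma 5.11]{FO} uses the property
of trees that also underlies our gluing. Describing a tree by its halves is
standard \cite{Bu}, as is the use of coverings of graphs \cite{Sta}. The
bijections of Proposition~\ref{pro:glue} for vertices and for edges can be
derived from Fl{\o}ystad's theorem on partitions in stacked complexes
\cite{Fl}, which is proved by induction on distance neighborhoods. Earlier
enumerative results are in \cite{Ya,DP}. Our contribution is the proof by
gluing, and we use none of these results.

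\medskip
The article is organized as follows. Section~\ref{sec:glue} treats the
cutting and gluing, and Section~\ref{sec:reg} completes the proof of
Theorem~\ref{thm:main}. The rest consists of consequences.
Section~\ref{sec:sq} finds the squarefree quotients. Section~\ref{sec:stack}
identifies their simplicial complexes, decides which of them are balls, and
recovers the separated models.

\section{Cutting and gluing trees}\label{sec:glue}

This section contains the combinatorial half of the proof. We regard $T$ as
a metric space in which each edge is a unit interval. A subset is connected
iff it contains the path between any two of its points, so intersections of
connected subsets are connected.

\subsection{Branches}

A {\em branch} at a point $p \in T$ is a component of $T \setminus \{p\}$.
It is open, and its only boundary point is $p$, its {\em base}. For
$q \neq p$ write $T_{p,q}$ for the branch at $p$ containing $q$.

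\begin{lemma}\label{lem:face}
For branches $A$ and $B$ with bases $p$ and $q$, the following are
equivalent:
\begin{itemize}
\item[a.] $A \cup B = T$,
\item[b.] $A \cup B$ contains $p$ and $q$,
\item[c.] $p \neq q$, $A = T_{p,q}$ and $B = T_{q,p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly a implies b. If b holds, then $p \in B$ and $q \in A$, which is c.
A point outside $T_{p,q}$ is strictly closer to $p$ than to $q$, and the
reverse holds for a point outside $T_{q,p}$. So c implies a.
\end{proof}

\begin{definition}
Two such branches {\em face each other}. Let $N \sus T$ be finite and
non-empty. A partition of the set of all branches based in $N$ is
{\em admissible} if any two distinct branches in the same class face each
other.
\end{definition}

\subsection{Cutting}

Let $Q$ be a partition of $N$. For each part $U$ take a separate copy of $T$
and delete $U$ from it. The components that remain are the {\em pieces} of
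$Q$. A branch $A$ at $p \in U$ {\em enters} the component of $T \setminus U$
that contains the points of $A$ near $p$. Sorting the branches by the piece
they enter gives a partition $\pi(Q)$, with one class for each piece.

Suppose distinct branches at $p,q \in U$ enter the same piece $D$. Both
contain $D$, so $p \neq q$. The connected set $D \cup \{p,q\}$ contains the
path from $p$ to $q$. Hence:
\begin{equation}\label{eq:consec}
\parbox{.8\textwidth}{Two distinct branches are in the same class of
$\pi(Q)$ iff they are $T_{p,q}$ and $T_{q,p}$, with $p,q$ consecutive in a
part of $Q$.}
\end{equation}
Deleting a point with $d$ branches adds $d-1$ components, so
\begin{equation}\label{eq:count}
\#\{\text{branches based in } U\} - \#\{\text{components of } T \setminus U\}
= |U|-1.
\end{equation}

\subsection{Gluing}

\begin{proposition}\label{pro:glue}
The map $Q \mapsto \pi(Q)$ is a bijection from the partitions of $N$ to the
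admissible partitions of the branches based in $N$. Each piece of $Q$ is the
intersection of the branches entering it.
\end{proposition}

\begin{proof}
By \eqref{eq:consec}, $\pi(Q)$ is admissible. It also determines $Q$, since
$Q$ is the equivalence relation generated by its consecutive pairs.

Now let $\pi$ be admissible. For each class $K$ form the connected open set
\[ D_K = \bigcap_{A \in K} A. \]
If $A \in K$ has base $p$, all other members of $K$ contain $p$, so $D_K$
agrees with $A$ near $p$. Thus the closure $\overline{D_K}$ is a tree,
obtained from $D_K$ by adding the base of each member of $K$ as a leaf.

Take the disjoint union of the trees $\overline{D_K}$, and for each
$p \in N$ glue all the added leaves $p$ into one point $\tilde p$. The result
is a finite graph $\widetilde T$ with a map to $T$. This map is a local
homeomorphism. On $D_K$ this holds because $D_K$ is open in $T$. At
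$\tilde p$ it holds because each branch at $p$ lies in exactly one class. As
$\widetilde T$ is compact, the map is a covering. As $T$ is simply
connected, $\widetilde T$ is a disjoint union of copies of $T$.

Every copy contains some $\tilde p$. Let $Q$ be the partition of $N$
according to the copy in which $\tilde p$ lies. Deleting all the points
$\tilde p$ from $\widetilde T$ leaves the pieces of $Q$, and by construction
it leaves the sets $D_K$. So the pieces are the $D_K$. Each $A \in K$ enters
$D_K$, and therefore $\pi = \pi(Q)$.
\end{proof}

\section{Regular linear spaces}\label{sec:reg}

We now show that regularity is the same as admissibility. In this section
all branches are based at vertices.

\subsection{The tree ideal in terms of branches}

For an edge $e = \{v,v'\}$ and $A = T_{v,v'}$, write $x_A = x_{e,v'}$. This
indexes the variables of $S$ by the branches. The {\em opposite} branch
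$A^* = T_{v',v}$ contains exactly those vertices that are not in $A$. For
$A = T_{v,w}$ and $B = T_{w,v}$ we have
\begin{equation}\label{eq:hm}
h_{v,w} = x_A - x_B, \qquad m_{v,w} = x_{A^*}x_{B^*}.
\end{equation}
By Lemma \ref{lem:face}, such pairs $A,B$ are exactly the pairs of branches
that together contain all vertices. Therefore
\[ I(T) = (\, x_Ax_B \mid A \text{ and } B \text{ have no common vertex}\,). \]
In particular, for each vertex $v$, the ideal $I(T)$ lies in the prime
\[ \pp_v = (\, x_A \mid v \notin A \,). \]

\subsection{The regularity criterion}

For a partition $\pi$ of the branches, let $L_\pi$ be the span of the
$x_A - x_B$ with $A,B$ in the same class. It consists of the linear forms
whose coefficients sum to zero on every class. Each space spanned by variable
differences is $L_\pi$ for a unique $\pi$.

We use two standard facts. First, if one basis of a space of linear forms is
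a regular sequence on $S/I(T)$, then so is every basis. Indeed, $m$ linear
forms are regular iff dividing out by them multiplies the Hilbert series by
$(1-t)^m$. Second, by the snake lemma, a sequence that is regular on all
factors of a finite filtration of a module is regular on the module.

\begin{proposition}\label{pro:reg}
The space $L_\pi$ is regular iff $\pi$ is admissible.
\end{proposition}

\begin{proof}
The partition $\pi$ is admissible iff no vertex is missed by two distinct
branches of one class. This says that $L_\pi \cap \pp_v = 0$ for all
$v \in V$.

Suppose $0 \neq \ell \in L_\pi \cap \pp_v$. The monomial
$\prod_{A \ni v} x_A$ is not in $I(T)$. Its product with $\ell$ is in $I(T)$,
because $v \notin B$ implies $v \in B^*$. So $\ell$ is a zero divisor on
$S/I(T)$, and $L_\pi$ is not regular.

Suppose instead that $L_\pi \cap \pp_v = 0$ for all $v$. A basis of $L_\pi$
is then linearly independent, and hence regular, in each polynomial ring
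$S/\pp_v$. So it suffices to filter $S/I(T)$ with factors $S/\pp_v$.

Choose a root, and list the vertices as $v_1, \ldots, v_{n+1}$ by weakly
decreasing distance from it. For $i \leq n$ let $A_i$ be the branch whose
vertices are $v_i$ and its descendants. These are all the branches missing
the root. Put $y_i = x_{A_i}$ for $i \le n$, put $y_{n+1} = 1$, and let
$J_i = I(T) + (y_1, \ldots, y_i)$. We claim that
\begin{equation}\label{eq:colon}
J_{i-1} : y_i = \pp_{v_i}, \qquad i = 1, \ldots, n+1.
\end{equation}
The prime $\pp_{v_i}$ contains $J_{i-1}$ but not $y_i$, which gives the
inclusion $\sus$. For the other inclusion, let $A$ be a branch missing
$v_i$. Since $A$ is connected, there are two possibilities. Either all its
vertices are proper descendants of $v_i$, and then $x_A = y_j$ for some
$j<i$. Or $i \leq n$ and $A$ has no vertex in common with $A_i$, and then
$x_Ay_i \in I(T)$.

By \eqref{eq:colon}, the chain $I(T) = J_0 \sus \cdots \sus J_{n+1} = S$ has
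factors $J_i/J_{i-1} \cong S/\pp_{v_i}$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
Sending a partition $Q : U_0 \sqcup \cdots \sqcup U_r$ of\/ $V$ to
\[ L(Q) = L(U_0) \oplus \cdots \oplus L(U_r) \]
is a bijection from the partitions of\/ $V$ to the regular linear spaces for
$S/I(T)$. Moreover $\dim L(U_i) = |U_i|-1$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:glue} with $N=V$ and Proposition \ref{pro:reg}, the
map $Q \mapsto L_{\pi(Q)}$ is such a bijection. By \eqref{eq:consec} and
\eqref{eq:hm}, $L_{\pi(Q)}$ is the sum of the $L(U_i)$. The sum is direct
since $L(U_i)$ involves only branches based in $U_i$. The dimension is given
by \eqref{eq:count}.
\end{proof}

\begin{remark}
In \cite{FO}, $L(U)$ is defined as the span of the $h_{v,w}$ over the edges
of a tree on $U$ flowing with $T$. This is the same space. The edges of such
a tree join consecutive elements of $U$, so its $|U|-1$ forms lie in our
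$L(U)$. They are linearly independent: replacing each $x_A$ by a new variable
$t_v$, where $v$ is the base of $A$, turns $h_{v,w}$ into $t_v - t_w$.
\end{remark}

\section{Squarefree quotients and partitions of the edges}\label{sec:sq}

Dividing $S$ by $L(Q)$ gives a polynomial ring with one variable for each
piece of $Q$. The image of $I(T)$ is generated by quadratic monomials, and we
ask when none of them is a square.

\begin{theorem}\label{thm:ind}
The quotient of $S/I(T)$ by $L(Q)$ is squarefree iff each part of $Q$ is an
independent set of vertices.
\end{theorem}

\begin{proof}
A square appears iff some class of $\pi(Q)$ contains two branches without a
common vertex. These two branches also cover $V$, so they are opposite. By
\eqref{eq:consec}, the opposite branches $T_{v,v'}$ and $T_{v',v}$ are in one
class iff the adjacent vertices $v$ and $v'$ are in one part.
\end{proof}

\begin{theorem}\label{thm:edge}
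There is a bijection $P \mapsto L(P)$ from the partitions of $E$ to the
regular linear spaces with squarefree quotient. If $L(P) = L(Q)$ then
$|Q| = |P|+1$, and the simplicial complex of the quotient has dimension
$|P|-1$.
\end{theorem}

\begin{proof}
Identify each edge with its midpoint. For $e = \{v,v'\}$, {\em shorten} the
branch $T_{v,v'}$ to $T_{e,v'}$. This is a bijection from the branches based
in $V$ to those based in $E$, and it preserves the vertices of a branch.

If two shortened branches face each other, then the original ones cover $T$
and are not opposite. Conversely, let $v,w$ be distinct and non-adjacent.
Then $T_{v,w}$ and $T_{w,v}$ shorten to $T_{e,f}$ and $T_{f,e}$, where
$e \neq f$ are the end edges of the path from $v$ to $w$. So the admissible
partitions for $N=E$ are the admissible partitions for $N=V$ in which no
class contains two opposite branches. By the previous proof these give
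exactly the squarefree quotients. Now apply Proposition~\ref{pro:glue} with
$N=E$, and put $L(P) = L_{\pi(P)}$.

If $L(P) = L(Q)$, then by \eqref{eq:count} this space has dimension
$|E|-|P| = |V|-|Q|$, so $|Q| = |P|+1$. Each $S/\pp_v$ has Krull dimension
$|E|$, and hence so has $S/I(T)$. The quotient therefore has Krull dimension
$|P|$.
\end{proof}

\begin{remark}
By \eqref{eq:consec}, $P$ is generated by the pairs of end edges of paths
between consecutive vertices in a part of $Q$. So the correspondence between
$Q$ and $P$ is the one from \cite{Fl} that is quoted in
\cite[Theorem A.1]{FO}.
\end{remark}

\begin{example}
In Example \ref{ex:hept} the branches $T_{1,5}$ and $T_{5,1}$ shorten to
branches at $12$ and $45$. Thus
$P : \{12,45\} \sqcup \{23\} \sqcup \{24\}$, and the complex has dimension
two.
\end{example}

\section{Stacked complexes and triangulated balls}\label{sec:stack}

The pieces also describe the simplicial complexes of the squarefree
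quotients. We call a face of codimension one a {\em ridge}. A pure complex is
{\em stacked} if its facets can be ordered so that each facet after the first
consists of a ridge of an earlier facet and one new vertex. Such an ordering
is a shelling.

\subsection{The complex of a partition}

Let $P : E_1 \sqcup \cdots \sqcup E_r$ be a partition of $E$. Give the color
$i$ to the edges in $E_i$ and to the pieces cut out by their midpoints. For
$v \in V$ let $F_v$ be the set of pieces containing $v$. It has one piece of
each color, and:
\begin{equation}\label{eq:color}
\parbox{.8\textwidth}{$F_v$ and $F_w$ have the same piece of color $i$ iff
the path from $v$ to $w$ has no edge of color $i$.}
\end{equation}
Let $X(T,P)$ be the complex with facets $F_v$, for $v \in V$.

\begin{proposition}\label{pro:stack}
The quotient of $S/I(T)$ by $L(P)$ is the Stanley--Reisner ring of $X(T,P)$.
Up to isomorphism, the $X(T,P)$ are exactly the stacked complexes that are
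not cones.
\end{proposition}

\begin{proof}
By \eqref{eq:colon}, every prime containing $I(T)$ contains some $\pp_v$. So
the radical ideal $I(T)+(L(P))$ is the intersection of the primes
$\pp_v + (L(P))$. A piece is the intersection of the branches entering it.
Hence, modulo $L(P)$, the ideal $\pp_v$ is generated by the variables of the
pieces missing $v$. This gives the facets $F_v$.

List $V$ by weakly increasing distance from a root. By \eqref{eq:color}, each
later $F_v$ differs from the facet of the parent of $v$ in a single piece,
and this piece is in no earlier facet. So $X(T,P)$ is stacked. It is not a
cone, since every color occurs on an edge.

Conversely let $X$ be stacked and not a cone. Join each facet after the first
to one earlier facet containing the ridge along which it is attached. This
gives a tree $T$. Give distinct colors to the vertices of the first facet.
Give each new vertex, and the new edge of $T$, the color of the vertex it
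replaces. Each facet then has one vertex of each color, and \eqref{eq:color}
holds for the facets of $X$ by induction along the stacking. Every color
occurs on an edge because $X$ is not a cone. So $X \cong X(T,P)$, where $P$
is the partition of the edges by color.
\end{proof}

\subsection{Triangulated balls}

For an edge $e = \{v,w\}$ let $F_e$ be the ridge $F_v \cap F_w$. We use the
standard fact that a pure shellable complex is a ball if every ridge lies in
at most two facets and some ridge lies in only one \cite[Theorem 11.4]{Bj}.

\begin{theorem}\label{thm:ball}
Let $|E| \geq 2$. Then $X(T,P)$ is a triangulated ball iff each part of $P$
is an independent set of edges. In this case the ridges lying in two facets
are the $F_e$, and the boundary consists of the faces that contain no $F_e$.
\end{theorem}

\begin{proof}
Remove from $F_v$ its piece of color $i$. By \eqref{eq:color}, the resulting
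ridge lies in $F_w$ iff $v$ and $w$ are in the same component of the forest
$(V,E_i)$. If two edges of $E_i$ meet, some ridge lies in three facets, and
we do not have a ball. If no two edges of a part meet, every ridge lies in at
most two facets, and those lying in two are the $F_e$. Also $r \geq 2$, so
the new vertex of the last facet in a stacking lies in a ridge, and this
ridge is in only one facet. Hence we have a ball.

A face containing some $F_e$ lies in no boundary ridge. Let $G$ be a face
containing no $F_e$. It is not a facet, so the set $\Gamma$ of colors missing
from $G$ is non-empty. The $v$ with $G \sus F_v$ form a component of the
forest of edges with colors in $\Gamma$. Choose such a $v$ lying on at most
one edge of this forest. If every color in $\Gamma$ occurred at $v$, then
$|\Gamma|=1$ and $G$ would be some $F_e$. So some color in $\Gamma$ does not
occur at $v$. Removing that color from $F_v$ gives a boundary ridge
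containing $G$.
\end{proof}

\begin{remark}
The case $|E|=1$ has to be excluded, in \cite[Theorem 8.7]{FO} as well. There
$I(T)$ is generated by one product of two variables, and the complex consists
of two points.
\end{remark}

\subsection{Separated models}

A monomial ideal $J$ is a {\em simple separation} of $I$ if $I$ arises from
$J$ by identifying two variables, where both occur in minimal generators of
$J$ and their difference is a non-zero divisor modulo $J$. Zero or more such
steps give a {\em separation}. A {\em separated model} is a separation that
admits no further step. The following recovers the description in
\cite[Sections 3 and 4]{FO}.

\begin{corollary}
Let $X$ be a stacked complex which is not a cone. Up to renaming variables,
the separated models of its Stanley--Reisner ideal $I_X$ are the ideals
$I(T)$ such that $X \cong X(T,P)$ for some $P$.
\end{corollary}

\begin{proof}
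If $X \cong X(T,P)$ then $I(T)$ is a separation of $I_X$, since we may divide
out by $L(P)$ one difference at a time.

Let $X$ have $n+1$ facets. Then $I_X$ is Cohen--Macaulay, of codimension $n$
and multiplicity $n+1$. Any separation $J$ has the same three properties. Its
minimal generators map bijectively to those of $I_X$, so they are squarefree
quadrics, and they involve all variables. Hence $J = I_Y$, where $Y$ is a
Cohen--Macaulay complex and not a cone. Such a complex is pure and connected
through ridges \cite[Section 11]{Bj}. So its $n+1$ facets can be ordered with
each after the first sharing a ridge with an earlier one. Each of these $n$
facets adds at most one vertex, and together they add $n$, the codimension.
Thus $Y$ is stacked, and $Y \cong X(T',P')$ for a tree $T'$ with $n$ edges.

It follows that $J$ lies in a ring with $n+|P'| \leq 2n$ variables. As $I(T)$
has $2n$ variables, it is a separated model. Conversely, if $J$ is a
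separated model, it equals its separation $I(T')$. Then $I_X$ is a squarefree
quotient of $I(T')$ by a regular linear space, and Theorem~\ref{thm:edge}
gives $X \cong X(T',P)$ for some $P$.
\end{proof}

\end{document}
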